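\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\PP}{\mathcal P}
\newcommand{\RR}{\mathcal R}
\newcommand{\T}{\mathcal T}
\newcommand{\w}{\omega}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}
\title{Pointwise atomic decompositions and\\
weighted local Hardy spaces with general weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}\quad
We construct an atomic decomposition of a distribution from whose
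coefficients and cubes the grand maximal function can be recovered,
up to constants, at every point. This gives an atomic
characterization of the weighted Hardy space for every weight, and of
the weighted local Hardy space for every weight that is doubling at
the unit scale alone. As an application, we determine all weights,
moment orders and orders of the grand maximal function for which
Tang's characterization by bounded atoms holds.

\section{Introduction}

Local Hardy spaces were introduced by Goldberg \cite{G}, and their
versions with $A_\infty$ weights by Bui \cite{B}. Rychkov \cite{R}
enlarged the class of weights to $A_\infty^{loc}$. For such a weight
$\w$, with critical index $q_\w$, Tang \cite[Theorem 5.1]{T} proved
that the space defined by the local grand maximal function of order
$N$ is the space of $\ell^p$ sums of $(p,q,s)_\w$-atoms:
\begin{equation}\label{tang}
h^p_{\w,N}(\Rn)=h^{p,q,s}_\w(\Rn).
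\end{equation}
Here $0<p\le1$, $q>q_\w$, $s\ge[n(q_\w/p-1)]$ and
$N\ge[n(q_\w/p-1)]+2$.

This theorem has been extended to Orlicz spaces by Yang and Yang
\cite{YY} and to variable exponents by Izuki, Nogayama, Noi and Sawano
\cite{INNS}; see also \cite{CT}. There are related theories for ball
quasi-Banach function spaces \cite{SHYY,WYY} and for matrix weights
\cite{BCYY,CYYZ}. For the global spaces, Str\"omberg and Torchinsky
\cite{ST} treated doubling weights. To our knowledge, every existing
atomic characterization of these spaces assumes a Muckenhoupt
condition, a doubling condition or a maximal inequality, and so
restricts the weight at all small scales. (Tolsa's theorem \cite{To}
for non-doubling measures concerns a different space, in which the
measure also enters the cancellation condition.)

This paper has two aims. The first is to remove all such restrictions
by proving a theorem in which no weight appears. Let $\M_{N,r}$ be the
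grand maximal operator over scales $t<r$. We write $f$ as a sum
$\sum_i\lambda_ia_i$ of atoms $|a_i|\le\chi_{Q_i}$ in such a way that,
\emph{for every} $x\in\Rn$,
\begin{equation}\label{intro}
\M_{N,\infty}f(x)\sim\sup_{t>0}
\sum_{Q_i\cap B(x,t)\ne\emptyset}
\lambda_i\min\Big\{1,\frac{\ell(Q_i)}t\Big\}^{n+N+1},
\end{equation}
with constants depending only on $n$ and $N$. If $f$ is not locally
integrable, one may have to add derivatives of measures, which act as
atoms of side length zero. Theorem \ref{main} contains \eqref{intro}
and its local form. It yields, for all $0<p<\infty$ and $N\ge0$, an
atomic characterization of the global space $H^p_{\w,N}$ for every
nonzero Borel measure $\w$, and of $h^p_{\w,N}$ whenever
$0<\w(B(x,1))\le C\w(B(x,1/2))<\infty$. This is Theorem
\ref{weighted}.

The second aim is to find the exact range of \eqref{tang}. Let $\w$ be
any weight and $d_\w\le\infty$ its local doubling exponent. Theorem
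\ref{sharp} shows that, for $q=\infty$, and for $1<q<\infty$ when
$\w\in A_q^{loc}$, the identity \eqref{tang} holds with equivalent
quasi-norms if and only if
\[
d_\w<p\,(n+1+\min\{s,N\}).
\]
The sufficiency of this condition is a local counterpart of results in
\cite{ST}. Its necessity shows that, without local doubling, the
$\ell^p$ sum has to give way to another functional, such as the one in
\eqref{intro}.

The usual Calder\'on--Zygmund construction does not give
\eqref{intro}. If $f(x)=\zeta(x)\sin(x_1/\varepsilon)$ with a fixed
bump function $\zeta$, it attaches a coefficient of order one to a
cube of size of order one, whereas the grand maximal function is
$O(\varepsilon^{N+1})$ away from the support. We proceed in two steps
instead. By duality, we first split $f$ into Lipschitz atoms whose
total cost is optimal in all open sets at once. This step was suggested
by the decompositions of Garnett and Jones \cite{GJ} and Lerner
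\cite{L}, and by the $K$-divisibility theorem \cite{BK}. We then
collect the Lipschitz atoms into bounded atoms. Both steps use
telescoping over tents, an idea of Calder\'on \cite{C} developed by
Wilson \cite{W} and by Dekel, Kerkyacharian, Kyriazis and Petrushev
\cite{DKKP}. Pointwise estimates of a different kind, which bound
singular integrals by sparse sums built from the grand maximal
function, were recently found by Conde-Alonso, Lorist and Rey
\cite{CLR}.

Section 2 collects facts on cubes and maximal functions. Section 3
defines the spaces and proves the easy half of \eqref{intro}. Section 4
carries out the two steps over finitely many scales, and Section 5
deduces the main theorems. Section 6 treats convergence in quasi-norm,
and Section 7 contains the application to \eqref{tang}.

We fix an integer $N\ge0$ and put $m=N+1$. Unless a weight is involved,
$C$ and $c$ are positive constants depending only on $n$ and $N$, and
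$X\sim Y$ means $cY\le X\le CY$. We write $\D(U)=C_0^\infty(U)$.

\section{Preliminaries}

Balls and cubes are open, and cubes have sides parallel to the axes.
The cube $Q=Q(x_Q,\ell(Q))$ has center $x_Q$ and side $\ell(Q)$, and
$\kappa Q=Q(x_Q,\kappa\ell(Q))$. Let $\Delta_k$ be the set of dyadic
cubes $2^{-k}(i+(0,1)^n)$, $i\in\Z^n$, of generation $k$. The inclusion
$\kappa Q\subset\kappa R$ is equivalent to
$2|x_Q-x_R|_\infty\le\kappa(\ell(R)-\ell(Q))$. Hence it persists when
$\kappa$ increases, and
\begin{equation}\label{geom}
\kappa Q\cap\kappa R\ne\emptyset,\quad \ell(Q)\le\ell(R)/2
\quad\Longrightarrow\quad 3\kappa Q\subset3\kappa R .
\end{equation}
Summing generation by generation, we also have, for any cube $R$ and
$\delta>0$,
\begin{equation}\label{pack}
\sum_{P\ {\rm dyadic},\ P\subset R,\ \ell(P)\le\delta}\ell(P)^{n+m}
\le C|R|\min\{\delta,\ell(R)\}^m .
\end{equation}
The next lemma is a variant of the three lattice theorem of \cite{LN}.

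\begin{lem}\label{lattice}
The family $\bigcup_{k\ge0}\Delta_k$ splits into $81^n$ classes such
that, for $Q,R$ in the same class, $81Q$ and $81R$ are nested or
disjoint.
\end{lem}
\begin{proof}
For $Q\in\Delta_k$ we have $81Q=2^{-k}(i+(0,81)^n)$ with $i\in\Z^n$.
Let the class of $Q$ be the unique $a\in\{0,\dots,80\}^n$ with
$i\equiv2^ka\pmod{81}$. Then $81Q$ is the image of a dyadic cube under
the map $x\mapsto a+81x$.
\end{proof}

Put $\varphi_t=t^{-n}\varphi(\cdot/t)$. For $f\in\D'(\Rn)$ and
$0<r\le\infty$, let
\[
\M_{N,r}f(x)=\sup\Big\{|\varphi_t*f(x)|:\ 0<t<r,\
\varphi\in\D(B(0,1)),\
\max_{|\gamma|\le m}\|\partial^\gamma\varphi\|_\infty\le1\Big\}.
\]
Thus $\M_{N,1}$ is the operator $\M^0_N$ of \cite{T}; the additional
condition $\int\varphi\ne0$ imposed there does not change the
supremum. We write $\nabla^m\phi=(\partial^\gamma\phi)_{|\gamma|=m}$
and give this vector the maximum norm. For an open set $U$, let
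\[
\rho(U)=\rho_f(U)=\sup\{|\langle f,\phi\rangle|:\
\phi\in\D(U),\ \|\nabla^m\phi\|_\infty\le1\}.
\]

\begin{lem}\label{rho}
{\rm(i)} $\M_{N,r}f(x)\sim\sup_{0<t<r}t^{-n-m}\rho(B(x,t))$.

{\rm(ii)} If the open sets $U_i\subset U$ satisfy
$\sum_i\chi_{U_i}\le L$, then $\sum_i\rho(U_i)\le L\rho(U)$.
\end{lem}
\begin{proof}
For $\phi\in\D(B(x,t))$ and $|\gamma|\le m$, integration along lines
gives
\begin{equation}\label{poinc}
\|\partial^\gamma\phi\|_\infty\le
(2t)^{m-|\gamma|}\|\nabla^m\phi\|_\infty .
\end{equation}
Now (i) follows by scaling. For (ii), take finitely many
$\phi_i\in\D(U_i)$ with $\|\nabla^m\phi_i\|_\infty\le1$ and
$\langle f,\phi_i\rangle\ge0$, and test $f$ against
$L^{-1}\sum_i\phi_i$.
\end{proof}

A positive Borel measure $\w$ is \emph{doubling at the unit scale} if,
for some $D$,
\begin{equation}\label{unit}
0<\w(B(x,1))\le D\,\w(B(x,1/2))<\infty\qquad\text{for all }x\in\Rn .
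\end{equation}
Every $A_\infty^{loc}$ weight has this property. So do the weight
$e^{-1/|x|}$ and the counting measure on $(2n)^{-1}\Z^n$, neither of
which is locally doubling.

\begin{lem}\label{radius}
If \eqref{unit} holds, $0<p<\infty$ and $1\le R<\infty$, then
$\|\M_{N,R}f\|_{L^p_\w}\le C\|\M_{N,1}f\|_{L^p_\w}$, where
$C=C(n,N,p,R,D)$.
\end{lem}
\begin{proof}
Let $z$ run over $(4n)^{-1}\Z^n$ and put $\rho_z=\rho(B(z,1/4))$. Lemma
\ref{rho}(i), a partition of unity and \eqref{poinc} give
\[
\M_{N,R}f(x)\le C\M_{N,1}f(x)+C\rho(B(x,R))
\le C\M_{N,1}f(x)+C\sum_{|z-x|<R+1}\rho_z .
\]
Also $\rho_z\le\rho(B(y,3/4))\le C\M_{N,1}f(y)$ for $y\in B(z,1/2)$.
By \eqref{unit}, two balls of radius $1/2$ with centers at most $1/2$
apart have comparable measure. Chaining such balls gives
$\w(B(z,R+1))\le C\w(B(z,1/2))$. Therefore
\[
\int\Big(\sum_{|z-x|<R+1}\rho_z\Big)^pd\w(x)
\le C\sum_z\rho_z^p\,\w(B(z,1/2))
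\le C\int(\M_{N,1}f)^p\,d\w .\qedhere
\]
\end{proof}

\section{Weighted Hardy spaces and atomic sums}

For a positive Borel measure $\w$ and $0<p<\infty$, the spaces
$h^p_{\w,N}$ and $H^p_{\w,N}$ consist of the $f\in\D'(\Rn)$ for which,
respectively,
\[
\|f\|_{h^p_{\w,N}}=\|\M_{N,1}f\|_{L^p_\w}<\infty,\qquad
\|f\|_{H^p_{\w,N}}=\|\M_{N,\infty}f\|_{L^p_\w}<\infty .
\]
We say that a function $a$ has \emph{vanishing moments} if
$\int a(x)x^\gamma dx=0$ for $|\gamma|\le N$.

\begin{defn}
Let $0<r\le\infty$. An \emph{$r$-atom} on a cube $Q$ with
$\ell(Q)\le r$ is a function $a$ with $|a|\le\chi_Q$ which has
vanishing moments if $\ell(Q)<r$. When $r=\infty$, we count $\Rn$ as a
cube of infinite side.

An \emph{$r$-decomposition} of $f\in\D'(\Rn)$ is a representation
\begin{equation}\label{dec}
f=\sum_i\lambda_ia_i+\sum_{|\gamma|=m}\partial^\gamma\nu_\gamma
\qquad\text{in }\D'(\Rn),
\end{equation}
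with $\lambda_i\ge0$, $r$-atoms $a_i$ on cubes $Q_i$ of side $\ell_i$,
and complex Radon measures $\nu=(\nu_\gamma)$, such that
\[
E(x,t)=\sum_{Q_i\cap B(x,t)\ne\emptyset}
\lambda_i\min\Big\{1,\frac{\ell_i}t\Big\}^{n+m}
+\frac{|\nu|(B(x,t))}{t^{n+m}}
\]
is finite for all $x$ and $t$. Here $|\nu|=\sum_\gamma|\nu_\gamma|$.
The \emph{coefficient function} of the decomposition is
\[
\A(x)=\sup_{0<t<r}E(x,t).
\]
\end{defn}

By compactness, $E$ is finite everywhere as soon as it is finite for a
family of balls $B(x,t)$ covering $\Rn$. The function $\A$ is lower
semicontinuous, and $\A\ge\lambda_i$ on $Q_i$.

\begin{prop}\label{easy}
If $E$ is finite, the series in \eqref{dec} converges absolutely
against each test function, and the resulting distribution $f$
satisfies $\M_{N,r}f\le C\A$ everywhere.
\end{prop}
\begin{proof}
Let $t<r$ and $\phi\in\D(B(x,t))$ with $\|\nabla^m\phi\|_\infty\le1$.
Then
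\begin{equation}\label{pair}
\Big|\int a_i\phi\Big|\le C\min\{\ell_i,t\}^{n+m},
\end{equation}
by Taylor's formula if $\ell_i<t$ and by \eqref{poinc} otherwise. The
integral vanishes unless $Q_i$ meets $B(x,t)$. This gives the
convergence, a general test function being split by a partition of
unity. It also gives $\rho(B(x,t))\le Ct^{n+m}E(x,t)$, and Lemma
\ref{rho}(i) applies.
\end{proof}

\section{Decompositions over finitely many scales}

In this section $J\ge1$ is an integer,
$\Delta=\Delta_0\cup\dots\cup\Delta_J$, and $f$ is a distribution with
$\rho(U)<\infty$ for every bounded open $U$. No constant depends on
$J$. Lemmas \ref{group} and \ref{greedy} are combinatorial. Lemma
\ref{smooth} produces the Lipschitz atoms, Lemma \ref{partial} bounds
their partial sums, and Lemma \ref{finite} collects them into bounded
atoms.

Let $\kappa\ge1$ and $K=27\kappa$. Suppose that $u_Q$, $Q\in\Delta$,
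are bounded scalar or vector functions with $u_Q=0$ outside
$\kappa Q$. Let $S_k$ be the sum of the $u_Q$ of generation at most
$k$, with $S_{-1}=0$. For $Q\in\Delta_k$ put
\begin{gather*}
v(Q)=\sup|u_Q|+\sup_{\kappa Q}\big(|S_{k-1}|+|S_k|\big),\\
v^*(Q)=\max\{v(R):R\in\Delta,\ KQ\subset KR\}.
\end{gather*}
For $j\in\Z$, let $\PP_j$ consist of the maximal cubes $P\in\Delta$
with $v^*(P)>2^j$.

\begin{lem}\label{group}
With constants depending only on $n$ and $\kappa$, the following hold.

{\rm(i)} $\sum_{P\in\PP_j}\chi_{9\kappa P}\le C$ for every $j$.

{\rm(ii)} There are disjoint finite sets $\T_{j,P}\subset\Delta$,
indexed by $j\in\Z$ and $P\in\PP_j$, whose union contains every $Q$
with $u_Q\ne0$, such that $3\kappa Q\subset3\kappa P$ for
$Q\in\T_{j,P}$ and
\[
\Big|\sum_{Q\in\T_{j,P}}u_Q\Big|\le C2^j .
\]
\end{lem}
\begin{proof}
(i) Suppose that $P,P'\in\PP_j$, that $9\kappa P$ meets $9\kappa P'$,
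and that $\ell(P')\le\ell(P)/4$. By \eqref{geom}, the parent $P''$ of
$P'$ satisfies $KP''\subset KP$. Then $v^*(P'')\ge v^*(P)>2^j$, which
contradicts the maximality of $P'$. So at most two generations
contribute at any point.

(ii) Call $(j,P)$ \emph{available} for $Q$ if $P\in\PP_j$ and
$3\kappa Q\subset3\kappa P$. For a given $Q$ only finitely many $P$
occur, so the available $j$ are bounded above. If $v(Q)>2^j$, then $Q$
lies in some $P\in\PP_j$, and $(j,P)$ is available. Fix an enumeration
of $\Delta$. For each $Q$ having an available pair, choose the one with
the largest $j$ and then the earliest $P$, and put $Q$ in $\T_{j,P}$.
Every $Q$ with $u_Q\ne0$ is assigned in this way, and
\begin{equation}\label{vsmall}
v(Q)\le2^{j+1}\qquad(Q\in\T_{j,P}).
\end{equation}

If $Q_1,Q_2\in\T_{j,P}$ and
$3\kappa Q_2\subset3\kappa Q\subset3\kappa Q_1$, then
$Q\in\T_{j,P}$. Indeed, $(j,P)$ is available for $Q$, and every pair
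available for $Q$ is available for $Q_2$.

Fix $x$. Among the $Q\in\T_{j,P}$ with $x\in\kappa Q$, if there are
any, let $Q_1$ have the least generation $k_1$ and $Q_2$ the greatest
generation $k_2$. By \eqref{geom} and the preceding paragraph,
$\T_{j,P}$ contains every $Q$ with $x\in\kappa Q$ whose generation is
strictly between $k_1$ and $k_2$. When $k_1<k_2$, these cubes
contribute $S_{k_2-1}(x)-S_{k_1}(x)$, which has norm at most
$v(Q_1)+v(Q_2)$. The generations $k_1$ and $k_2$ contribute boundedly
many further terms. Now use \eqref{vsmall}.
\end{proof}

Call nonnegative numbers $(\mu_Q)_{Q\in\Delta}$ \emph{feasible} if
\[
\sum_{81Q\subset U}\mu_Q\le\rho(U)
\qquad\text{for every bounded open }U.
\]
The next proof uses the greedy choice familiar from polymatroid
optimization \cite{E}.

\begin{lem}\label{greedy}
Let $e:\Delta\to[0,\infty)$ be finitely supported, and fix a class $a$
from Lemma \ref{lattice}. Among the cubes $R$ of this class with
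$e(R)>2^j$, let $\RR^a_j$ consist of those for which $81R$ is maximal.
Then some feasible $(\mu_Q)$ satisfies
\[
\sum_j2^j\sum_{R\in\RR_j^a}\rho(81R)\le2\sum_Q\mu_Qe(Q).
\]
\end{lem}
\begin{proof}
The set $\mathcal S=\bigcup_j\RR^a_j$ is finite, and inclusion of the
cubes $81R$ makes it a forest. Put $\mu_Q=0$ for $Q\notin\mathcal S$,
and
\[
\mu_R=\rho(81R)-\sum_{R'\ \text{a child of $R$ in }\mathcal S}\rho(81R')
\qquad(R\in\mathcal S).
\]
By Lemma \ref{rho}(ii), $\mu_R\ge0$. Telescoping gives
$\sum_{81Q\subset81R}\mu_Q=\rho(81R)$ for $R\in\mathcal S$.
Feasibility follows from Lemma \ref{rho}(ii), applied to the maximal
cubes $81R\subset U$ with $R\in\mathcal S$.

Let $Q\in\mathcal S$ and suppose that $81Q\subset81R$ with
$R\in\RR^a_j$. For each $j$ there is at most one such $R$. The
maximality of $Q$ at its own level gives $e(Q)\ge e(R)>2^j$. Hence
\[
\sum_j2^j\sum_{R\in\RR^a_j}\ \sum_{81Q\subset81R}\mu_Q
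\le\sum_Q\mu_Q\sum_{2^j<e(Q)}2^j\le2\sum_Q\mu_Qe(Q).\qedhere
\]
\end{proof}

Fix an even $\theta\in\D(B(0,1/4))$ with $\int\theta=1$ and
$\int x^\gamma\theta=0$ for $0<|\gamma|\le N$. Put
$\theta^{(k)}=2^{kn}\theta(2^k\cdot)$ for $k\ge0$, and
$\theta^{(-1)}=0$. For $Q\in\Delta$, let $X_Q$ be the space of
Lipschitz functions that vanish outside $81Q$ and, if $\ell(Q)<1$,
have vanishing moments. Its norm is
$\|b\|_Q=\|b\|_\infty+\ell(Q)\operatorname{Lip}(b)$.

\begin{lem}\label{smooth}
There are $b_Q\in X_Q$ such that $f*\theta^{(J)}=\sum_{Q\in\Delta}b_Q$
and
\begin{equation}\label{carleson}
\sum_{81Q\subset U}\|b_Q\|_Q\,\ell(Q)^{n+m}\le C\rho(U)
\qquad\text{for every bounded open }U.
\end{equation}
\end{lem}
\begin{proof}
Let $\mathcal C$ be the set of sums $\sum_Qb_Q$, $b_Q\in X_Q$, for
which the numbers $\|b_Q\|_Q\ell(Q)^{n+m}$ are feasible. It is convex
and balanced. Taking $U=81Q$ bounds each $\|b_Q\|_Q$, and these norms
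are lower semicontinuous under uniform convergence. By the theorems of
Arzel\`a--Ascoli and Tychonoff, the permitted families $(b_Q)$ form a
compact set. The sums are locally finite, so $\mathcal C$ is weak-$*$
compact in $\D'$. By the Hahn--Banach theorem, it is enough to prove
that, for each $\phi\in\D(\Rn)$,
\begin{equation}\label{dual}
|\langle f,\theta^{(J)}*\phi\rangle|\le CH,\qquad
H=\sup_{g\in\mathcal C}|\langle g,\phi\rangle| .
\end{equation}

Fix $\phi$ and define the finitely supported function
\[
e(Q)=\ell(Q)^{-n-m}\max\Big\{\Big|\int b\phi\Big|:\
b\in X_Q,\ \|b\|_Q\le1\Big\}.
\]
Choosing extremal functions with suitable phases shows that
$\sum_Q\mu_Qe(Q)\le H$ for every feasible $(\mu_Q)$. Thus Lemma
\ref{greedy} gives
\begin{equation}\label{H}
\sum_a\sum_j2^j\sum_{R\in\RR^a_j}\rho(81R)\le2\cdot81^nH .
\end{equation}

Take $\eta_Q\in\D(3Q)$ with $\sum_{Q\in\Delta_k}\eta_Q=1$ for each $k$
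and $|\partial^\gamma\eta_Q|\le C\ell(Q)^{-|\gamma|}$ for
$|\gamma|\le m$. Put
\[
\phi_Q=\eta_Q\cdot\big((\theta^{(k)}-\theta^{(k-1)})*\phi\big),
\qquad Q\in\Delta_k .
\]
We apply Lemma \ref{group} with $\kappa=3$, $K=81$ and
$u_Q=\nabla^m\phi_Q$. Then $S_k=\nabla^m\theta^{(k)}*\phi$.

Let $Q\in\Delta_k$ and $x\in3Q$. Each of the functions
\[
\partial^\gamma(\theta^{(k)}-\theta^{(k-1)})(x-\cdot)\quad(|\gamma|\le m),
\qquad
\partial^\gamma\theta^{(k)}(x-\cdot),\quad
\partial^\gamma\theta^{(k-1)}(x-\cdot)\quad(|\gamma|=m)
\]
belongs to $X_Q$ and has norm at most $C\ell(Q)^{-n-|\gamma|}$. Its
integral against $\phi$ is therefore at most
$C\ell(Q)^{m-|\gamma|}e(Q)$ in modulus. By the Leibniz rule,
$v(Q)\le2^{j_0}e(Q)$ for an integer $j_0=j_0(n,N)$.

The function $\theta^{(J)}*\phi$ is the finite sum of the functions
$\Phi_{j,P}=\sum_{Q\in\T_{j,P}}\phi_Q$. We have
$\Phi_{j,P}\in\D(9P)$ and $\|\nabla^m\Phi_{j,P}\|_\infty\le C2^j$, so
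\[
|\langle f,\theta^{(J)}*\phi\rangle|
\le C\sum_j2^j\sum_{P\in\PP_j}\rho(9P).
\]
If $P\in\PP_j$, then $81P\subset81R'$ for some $R'$ with $v(R')>2^j$,
and hence $e(R')>2^{j-j_0}$. Consequently $9P\subset81R$ for some $a$
and some $R\in\RR^a_{j-j_0}$. By Lemmas \ref{group}(i) and
\ref{rho}(ii),
\[
\sum_{P\in\PP_j}\rho(9P)\le C\sum_a\sum_{R\in\RR^a_{j-j_0}}\rho(81R).
\]
Together with \eqref{H}, this proves \eqref{dual}.
\end{proof}

For the rest of the section we fix these $b_Q$ and write
$c_Q=\|b_Q\|_Q$. The symbols $S_k,v,v^*,\PP_j,\T_{j,P}$ now refer to
$u_Q=b_Q$, with $\kappa=81$ and $K=27\cdot81$.

We say that $Q\in\Delta$ is \emph{near $x$ at scale $\tau$} if
$\ell(Q)\le\tau$ and $|x_Q-x|\le A\tau$. Here $A$ depends only on $n$.
It is enlarged finitely many times below, and we choose
$\Lambda=\Lambda(n)\ge1$ sufficiently large in terms of all its values.
Put $G=\M_{N,\Lambda}f$. By \eqref{carleson} and Lemma \ref{rho}(i),
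\begin{equation}\label{near}
\sum_{Q\text{ near $x$ at scale }\tau}c_Q\ell(Q)^{n+m}
\le C\tau^{n+m}G(x),\qquad0<\tau\le1 .
\end{equation}
In particular, $c_Q\le CG(x)$ if $Q$ is near $x$ at scale $\ell(Q)$.

\begin{lem}\label{partial}
If $0\le k\le J$ and $|y-x|\le A2^{-k}$, then $|S_k(y)|\le CG(x)$.
Consequently $v(R)\le CG(x)$ whenever $R$ is near $x$ at scale
$\ell(R)$.
\end{lem}
\begin{proof}
Let $\tau=2^{-k}$. Since $S_J=f*\theta^{(J)}$,
\[
S_k=f*\theta^{(J)}*\theta^{(k)}
+\sum_{\ell(Q)\ge\tau}(b_Q-b_Q*\theta^{(k)})
-\sum_{\ell(Q)<\tau}b_Q*\theta^{(k)} .
\]
At $y$, the first term is at most
$C\tau^{-n-m}\rho(B(y,\tau))\le CG(x)$. In the two sums, only cubes
with $81Q\cap B(y,\tau)\ne\emptyset$ contribute. The first sum has
boundedly many such cubes in each generation, and each contributes at
most $Cc_Q\tau/\ell(Q)\le CG(x)\tau/\ell(Q)$. In the second sum, the
vanishing moments bound each term by $Cc_Q(\ell(Q)/\tau)^{n+m}$, and
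\eqref{near} applies.
\end{proof}

Let $I=\{(j,P):j\in\Z,\ P\in\PP_j\}$ and
$h_{j,P}=\sum_{Q\in\T_{j,P}}b_Q$. Let $I(x,t)$ be the set of
$(j,P)\in I$ for which $243P$ meets $B(x,t)$.

\begin{lem}\label{finite}
Let $x\in\Rn$ and $0<t<243$.

{\rm(i)} $f*\theta^{(J)}=\sum_Ih_{j,P}$ and
$|h_{j,P}|\le C_12^j\chi_{243P}$, where $C_1=C_1(n)$ is a power of $2$.
If $\ell(P)<1$, then $h_{j,P}$ has vanishing moments. For each $j$,
$\sum_{P\in\PP_j}\chi_{729P}\le C$.

{\rm(ii)} We have
\[
\sum_{I(x,t)}2^j\min\Big\{1,\frac{243\ell(P)}t\Big\}^{n+m}\le CG(x).
\]

{\rm(iii)} If $f\in L^1_{loc}$ and $0<\delta<\varepsilon<t/243$, where
$\varepsilon$ is a power of $2$, then
\[
\sum_{I(x,t),\ \ell(P)\le\delta}2^j\ell(P)^{n+m}
\le C(\delta/\varepsilon)^mt^{n+m}G(x)
+C\varepsilon^m\|f\|_{L^1(B(x,At))}.
\]
\end{lem}
\begin{proof}
Part (i) follows from Lemma \ref{group}, since $\ell(Q)\le\ell(P)$ for
$Q\in\T_{j,P}$. For (ii) and (iii) we distinguish two kinds of pairs
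$(j,P)\in I(x,t)$. In both cases let $R$ satisfy $KP\subset KR$ and
$v^*(P)=v(R)$.

Case I: $243\ell(P)\ge t$. Then $x\in729P\subset KR$, so
$2^j<v(R)\le CG(x)$ by Lemma \ref{partial}. For each $j$ there are
boundedly many such $P$, by (i). These pairs thus contribute at most
$CG(x)$ to (ii).

Case II: $243\ell(P)<t$. Choose $\tau=2^{-k}$ with
$\tau/2<t/243\le\tau$. Then $0\le k<J$, and $P$ is near $x$ at scale
$\tau$. If $\ell(R)\ge\tau$, then $R$ is near $x$ at scale $\ell(R)$,
and $v(R)\le CG(x)$. If $\ell(R)<\tau$, then
$81R\subset B(x,A\tau)$ and
\[
v(R)\le2\sup_{81R}|S_k|
+3\sum_{\ell(R)\le\ell(Q)<\tau,\ 81Q\cap81R\ne\emptyset}c_Q .
\]
Every $Q$ in this sum satisfies $P\subset KR\subset2KQ$. Using Lemma
\ref{partial} again, we obtain in either event
\begin{equation}\label{vstar}
\sum_{j:\,P\in\PP_j}2^j\le2v^*(P)\le CG(x)
+6\sum_{\ell(Q)<\tau,\ P\subset2KQ}c_Q .
\end{equation}
All cubes $Q$ occurring here are near $x$ at scale $\tau$. Let
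$\delta<t/243$. Multiply \eqref{vstar} by $\ell(P)^{n+m}$ and sum over
the $P$ of side at most $\delta$. By \eqref{pack},
\begin{equation}\label{tail}
\sum_{I(x,t),\ \ell(P)\le\delta}2^j\ell(P)^{n+m}
\le C\tau^n\delta^mG(x)
+C\sum_{Q\text{ near $x$ at scale }\tau}
c_Q|Q|\min\{\delta,\ell(Q)\}^m .
\end{equation}
By \eqref{near}, the right side is at most $Ct^{n+m}G(x)$. Letting
$\delta\uparrow t/243$ completes the proof of (ii).

For (iii), the first term on the right of \eqref{tail} and the cubes
with $\ell(Q)>\varepsilon$ contribute at most
$C(\delta/\varepsilon)^mt^{n+m}G(x)$, by \eqref{near}. Group the other
cubes by their dyadic ancestor $W$ of side $\varepsilon$. By
\eqref{carleson} and \eqref{poinc}, each group contributes at most
$C\rho(81W)\le C\varepsilon^m\int_{81W}|f|$. The cubes $81W$ have
bounded overlap and lie in $B(x,At)$, so (iii) follows.
\end{proof}

\section{Pointwise and weighted atomic decompositions}

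We now come to the main result.

\begin{thm}\label{main}
There are constants $C=C(n,N)$ and $\Lambda=\Lambda(n)$ with the
following property. Let $0<r\le\infty$ and $f\in\D'(\Rn)$. Assume that
the balls $B(x,r)$ with $\M_{N,r}f(x)<\infty$ cover $\Rn$; for
$r=\infty$ this means that $\M_{N,\infty}f$ is finite at some point.
Then $f$ has an $r$-decomposition \eqref{dec} such that
\begin{equation}\label{pointwise}
C^{-1}\M_{N,r}f(x)\le\A(x)\le C\M_{N,\Lambda r}f(x)
\qquad\text{for every }x\in\Rn .
\end{equation}
Each $\lambda_i$ is a power of $2$, and
\begin{equation}\label{overlap}
\sum_{i:\ \lambda_i=2^j}\chi_{Q_i}\le C\qquad(j\in\Z).
\end{equation}
If $f\in L^1_{loc}(\Rn)$, then $\nu=0$.
\end{thm}
\begin{proof}
The left inequality in \eqref{pointwise} is Proposition \ref{easy}. By
dilation we may assume that $r=243$ or $r=\infty$. Put
$G=\M_{N,\Lambda}f$ in the first case and $G=\M_{N,\infty}f$ in the
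second. The hypothesis, a partition of unity and \eqref{poinc} show
that $\rho$ is finite on bounded open sets. Hence $G$ is finite
wherever $\M_{N,r}f$ is. Call $B(x,t)$ \emph{good} if $t<r$ and
$G(x)<\infty$. The good balls cover $\Rn$.

\emph{Step 1: approximations.} If $r=243$, apply Lemma \ref{finite} for
each $J$. If $r=\infty$, apply it to $f(2^J\cdot)$, with $2J$ in place
of $J$, and dilate back. In both cases
\[
f*\theta^{(J)}=\sum_{(j,P)\in I_J}h^J_{j,P},\qquad
|h^J_{j,P}|\le C_12^j\chi_{243P},
\]
with dyadic cubes $P$. The moments of $h^J_{j,P}$ vanish if
$\ell(P)<1$ in the first case, and if $\ell(P)<2^J$ in the second. The
estimates in Lemma \ref{finite} are invariant under dyadic dilations.
So, for each $t<r$, parts (ii) and (iii) hold for $I_J$ when $J$ is
large.

\emph{Step 2: the atoms.} There are countably many pairs $(j,P)$. Pass
to a subsequence of $J$ along which each pair is eventually in $I_J$ or
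eventually outside it, and let $I$ be the set of pairs of the first
kind. We may also assume that $h^J_{j,P}\to h_{j,P}$ weak-$*$ in
$L^\infty$ for all $(j,P)\in I$. Then $h_{j,P}=C_12^ja_{j,P}$, where
$a_{j,P}$ is an $r$-atom on $243P$. By Fatou's lemma, the overlap bound
in Lemma \ref{finite}(i) and the estimate (ii) hold for $I$. By
Proposition \ref{easy}, $h=\sum_Ih_{j,P}$ converges absolutely in
$\D'$.

\emph{Step 3: the remainder.} For an integer $L\ge1$, split $I_J$ into
middle, small and large pairs, according as
\[
2^{-L}\le\ell(P)\le2^L,\qquad\ell(P)<2^{-L},\qquad\ell(P)>2^L .
\]
A test function meets only finitely many middle cubes $243P$. For each
of them, Lemma \ref{finite}(ii), applied to a good ball meeting $243P$,
bounds $j$ from above uniformly for large $J$. By dominated
convergence, the middle sum tends in $\D'$ to the corresponding part
$h^{[L]}$ of $h$.

If a bounded function $b$ vanishes outside a cube $Q$ and has vanishing
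moments, Taylor's formula gives
\[
\int b\phi=\sum_{|\gamma|=m}\frac m{\gamma!}\int_Q\int_0^1
b(y)(y-x_Q)^\gamma(1-u)^{m-1}
\partial^\gamma\phi\big(x_Q+u(y-x_Q)\big)\,du\,dy .
\]
So $b$ is a sum of $m$th derivatives of measures carried by $Q$, of
total mass at most $C\|b\|_\infty\ell(Q)^{n+m}$. The sum over the small
pairs is therefore $\sum_\gamma\partial^\gamma\nu^{J,L}_\gamma$, where,
for each good ball and all large $J$,
\begin{equation}\label{nubound}
|\nu^{J,L}|(B(x,t))\le
C\sum_{I_J(x,t),\ \ell(P)<2^{-L}}2^j\ell(P)^{n+m}
\le C(t+2^{-L})^{n+m}G(x).
\end{equation}
The last inequality comes from Lemma \ref{finite}(ii). By the same
lemma, the sum $g^{J,L}$ over the large pairs, which is zero if
$r=243$, satisfies
\begin{equation}\label{gbound}
\|g^{J,L}\|_{L^\infty(B(x,t))}\le C(1+2^{-L}t)^{n+m}G(x).
\end{equation}

Let first $J\to\infty$ and then $L\to\infty$. Since the good balls
cover $\Rn$, we can do this along subsequences for which the measures
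converge vaguely and the functions converge locally weak-$*$ in
$L^\infty$. As $f*\theta^{(J)}\to f$ and $h^{[L]}\to h$ in $\D'$, we
obtain
\[
f=h+g+\sum_{|\gamma|=m}\partial^\gamma\nu_\gamma .
\]
By \eqref{nubound}, \eqref{gbound} and lower semicontinuity,
\[
|\nu|(B(x,t))\le Ct^{n+m}G(x),\qquad
\|g\|_{L^\infty(B(x,t))}\le CG(x)
\]
for every good ball. If $r=243$, then $g=0$. If $r=\infty$, then
$\|g\|_\infty\le C\inf G$. In that case, when $g\ne0$, we write
$g=\lambda_0a_0$ with an atom $a_0$ on $\Rn$ and a power of two
$\lambda_0<2\|g\|_\infty$. We have thus found an $r$-decomposition
satisfying $\A\le CG$ and \eqref{overlap}.

Finally, let $f\in L^1_{loc}$. Estimate the middle expression in
\eqref{nubound} by Lemma \ref{finite}(iii), with $\delta=2^{-L}$. In
the limit this gives
$|\nu|(B(x,t))\le C\varepsilon^m\|f\|_{L^1(B(x,At))}$ for every good
ball and arbitrarily small $\varepsilon$. Hence $\nu=0$.
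\end{proof}

\begin{thm}\label{weighted}
Let $0<p<\infty$ and $N\ge0$, and let $\w$ be a nonzero positive Borel
measure.

{\rm(i)} A distribution $f$ belongs to $H^p_{\w,N}$ if and only if it
has an $\infty$-decomposition with $\A\in L^p_\w$. Moreover
$\|f\|_{H^p_{\w,N}}\sim\inf\|\A\|_{L^p_\w}$, with constants depending
only on $n$ and $N$.

{\rm(ii)} Suppose that $\w$ satisfies \eqref{unit}. Then $f$ belongs to
$h^p_{\w,N}$ if and only if it has a $1$-decomposition with
$\A\in L^p_\w$. Moreover $\|f\|_{h^p_{\w,N}}\sim\inf\|\A\|_{L^p_\w}$,
with constants depending only on $n,N,p$ and $D$.

In both cases the infimum is over all such decompositions, and it is
attained up to a constant by the decomposition of Theorem \ref{main},
which is independent of $p$ and $\w$.
\end{thm}
\begin{proof}
Proposition \ref{easy} gives one direction. If $f\in H^p_{\w,N}$, then
$\M_{N,\infty}f$ is finite somewhere, and (i) follows from Theorem
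\ref{main}. If $f\in h^p_{\w,N}$ and \eqref{unit} holds, then
$\M_{N,1}f$ is finite at some point of every ball of radius $1/2$. So
Theorem \ref{main} applies with $r=1$, and Lemma \ref{radius} gives
(ii).
\end{proof}

The same argument proves (i) with $L^p_\w$ replaced by any quasi-normed
function lattice whose elements are finite almost everywhere. No
maximal inequality is needed. The next two remarks explain the form of
the decomposition and of $\A$.

\begin{rem}
The measures in \eqref{dec} cannot be omitted. Let
$f=\partial_1^m\delta_0$. Then
$\M_{N,1}f\le C|x|^{-n-m}\chi_{B(0,1)}$, so $f\in h^p_{\w,N}$ for the
$A_\infty$ weight $\w=|x|^{p(n+m)}$. Take $\phi\in\D(B(0,1))$ with
$\partial_1^m\phi(0)\ne0$. Then
$\langle f,\varepsilon^m\phi(\cdot/\varepsilon)\rangle$ is a nonzero
constant. If $f$ had a decomposition with $\nu=0$, this pairing would
tend to zero with $\varepsilon$, by \eqref{pair} and dominated
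convergence.
\end{rem}

\begin{rem}
The supremum defining $\A$ cannot be taken term by term. Let
$\zeta\in\D(B(0,1))$ be real and nonzero, with vanishing moments. Put
$\zeta_k(y)=\zeta(4^k(y-2^{-k}e_1))$ and
\[
f=\sum_{k\ge3}2^{k(n+m)}\zeta_k,\qquad
\Phi_L=\sum_{k=3}^L2^{k(n-m)}\zeta_k .
\]
Proposition \ref{easy} gives $\M_{N,\infty}f(0)<\infty$. On the other
hand, $\langle f,\Phi_L\rangle=(L-2)\|\zeta\|_2^2$, while
$\|\Phi_L\|_1$ and $|y|^{n+m}|\nabla^m\Phi_L(y)|$ are bounded uniformly
in $L$. Pairing any $1$-decomposition of $f$ with $\Phi_L$ and letting
$L\to\infty$, we get
\[
\sum_{Q_i\cap B(0,1/2)\ne\emptyset}
\lambda_i\Big(\frac{\ell_i}{\ell_i+|x_{Q_i}|}\Big)^{n+m}
+\int_{B(0,1/2)}\frac{d|\nu|(y)}{|y|^{n+m}}=\infty .
\]
So the customary majorant, the sum of the tails of the individual
atoms, is infinite at the origin for every decomposition of $f$.
\end{rem}

\section{Approximation by finite sums of atoms}

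From now on $\w$ is a \emph{weight}, that is, a locally integrable
function which is positive almost everywhere. We show that the atomic
series converges in quasi-norm, still with no condition at small
scales. The argument is the classical one for the Marcinkiewicz
integral; see \cite[Chapter I]{S}.

\begin{thm}
Let $0<p<\infty$, let the weight $\w$ satisfy \eqref{unit}, and let
$f\in h^p_{\w,N}$. The series $\sum_i\lambda_ia_i$ given by Theorem
\ref{main} with $r=1$ converges in $h^p_{\w,N}$, in any order. If
$f\in L^1_{loc}$, its sum is $f$.
\end{thm}
\begin{proof}
Let $x_i$ be the center of $Q_i$. For a ball $B$, put
\[
V_B(x)=\sum_{x_i\in B}\lambda_i
\Big(\frac{\ell_i}{\ell_i+|x-x_i|}\Big)^{n+m}.
\]
By Proposition \ref{easy}, the maximal function of a tail of the series
is at most $C\A\in L^p_\w$. At $x$ it is also at most $C$ times the
corresponding tail of $V_B(x)$, provided that
$B\supset B(x,1+\sqrt n)$. By dominated convergence, it suffices to
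show that each $V_B$ is finite almost everywhere. We prove that it is
Lebesgue integrable over each nonempty set $F=\{\A\le M\}$. This set is
closed. With $d_i=\dist(x_i,F)$,
\[
\int_FV_B\,dx\le C\sum_{x_i\in B}
\lambda_i\ell_i^{n+m}\max\{\ell_i,d_i\}^{-m}.
\]

If $d_i\le\ell_i$, then $Q_i$ meets $B(y,3\ell_i/4)$ for some $y\in F$,
so $\lambda_i\le M$. The sum of these terms is finite by
\eqref{overlap}. The terms with $d_i\ge1/6$ have a finite sum because
$E$ is finite.

For the remaining terms, cover the complement of $F$ by closed Whitney
cubes $W$ with $\diam W\le\dist(W,F)\le4\diam W$. If $x_i\in W$ and
$\ell_i<d_i<1/6$, then $t=6\diam W$ satisfies $t/6\le d_i<t<1$. Also
$W\subset B(y,t)$ for some $y\in F$. The terms with $x_i\in W$ thus
contribute at most $Ct^nE(y,t)\le CM|W|$. The cubes $W$ that occur meet
$B$ and have diameter less than $1$, so their total volume is finite.
\end{proof}

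\section{Applications}

We finish by deciding when \eqref{tang} holds. We first recall the
definitions from \cite{R,T}. For $1<q<\infty$, a weight $\w$ is in
$A_q^{loc}$ if
\[
\sup_{|Q|\le1}\frac{\w(Q)}{|Q|}
\Big(\frac1{|Q|}\int_Q\w^{-1/(q-1)}\Big)^{q-1}<\infty .
\]
The union of these classes is $A_\infty^{loc}$, and
$q_\w=\inf\{q:\w\in A_q^{loc}\}$. For $\w\in A_q^{loc}$, the
Hardy--Littlewood maximal operator over cubes of side at most a fixed
constant is bounded on $L^q_\w$; see \cite{R} and
\cite[Section 2]{T}. Hence so is $\M_{N,1}$.

A \emph{$(p,q,s)_\w$-atom} is a function $a$ vanishing outside a cube
$Q$, with $\|a\|_{L^q_\w}\le\w(Q)^{1/q-1/p}$, whose moments up to order
$s$ vanish if $|Q|<1$. If $\w(\Rn)<\infty$, one atom with $Q=\Rn$, the
single atom, is also allowed. The space $h^{p,q,s}_\w$ consists of the
sums $\sum_i\beta_ia_i$ of such atoms that converge in $\D'$ and have
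$\sum_i|\beta_i|^p<\infty$. Its quasi-norm is
$\inf(\sum_i|\beta_i|^p)^{1/p}$.

Let $d_\w$ be the infimum of the $d\ge0$ for which, with some $C$,
\begin{equation}\label{doubling}
\w(Q(z,T))\le C(T/t)^d\,\w(Q(z,t)),\qquad z\in\Rn,\quad0<t\le T\le1,
\end{equation}
and let $d_\w=\infty$ if there is no such $d$. By chaining, as in Lemma
\ref{radius}, the upper bound $1$ for $T$ may be replaced by any
positive constant, and \eqref{doubling} implies \eqref{unit}.

\begin{thm}\label{sharp}
Let $\w$ be any weight, $0<p\le1$, and let $s,N\ge0$ be integers. Let
$q=\infty$, or let $1<q<\infty$ and $\w\in A_q^{loc}$. Then
$h^p_{\w,N}=h^{p,q,s}_\w$ with equivalent quasi-norms if and only if
\begin{equation}\label{cond}
d_\w<p\,(n+1+\min\{s,N\}).
\end{equation}
\end{thm}
\begin{proof}
Denote the right side of \eqref{cond} by $\sigma$.

\emph{Necessity.} Let $b=\partial_1^{s+1}\zeta$, where
$\zeta\in\D(Q(0,1))$ is nonnegative, nonzero and so small that
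$|b|\le1$. For $Q=Q(z,\ell)$ put $b^Q=b((\cdot-z)/\ell)$. Since
$\w(Q)^{-1/p}b^Q$ is a $(p,q,s)_\w$-atom,
\begin{equation}\label{test}
\int(\M_{N,1}b^Q)^p\,\w\le C\w(Q).
\end{equation}
Suppose that $Q\subset B(x,t/2)$ and $t<1$. Take $\xi\in\D(B(0,1))$
equal to $1$ on $B(0,1/2)$. The functions
\[
\ell^mb^Q(y)\qquad\text{and}\qquad
t^{m-s-1}(y_1-z_1)^{s+1}\xi((y-x)/t)
\]
belong to $\D(B(x,t))$ and have uniformly bounded $m$th derivatives.
Their integrals against $b^Q$ are nonzero constant multiples of
$\ell^{n+m}$ and $t^{m-s-1}\ell^{n+s+1}$. By Lemma \ref{rho}(i),
$(\M_{N,1}b^Q(x))^p\ge c(\ell/t)^\sigma$.

Fix $k_0$ with $2\sqrt n\,2^{-k_0}<1$. Use this estimate with
$\ell=2^{-k}$, $x\in Q(z,2^{-i})$ and $t=2\sqrt n\,2^{-i}$, where
$k_0\le i\le k$. A geometric sum is comparable to its largest term, so
\[
(\M_{N,1}b^Q)^p\ge c\sum_{i=k_0}^k2^{(i-k)\sigma}\chi_{Q(z,2^{-i})}.
\]
Put $w_i=2^{i\sigma}\w(Q(z,2^{-i}))$ and $W_k=\sum_{i=k_0}^kw_i$. By
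\eqref{test}, $W_k\le C_2w_k$, where $C_2>1$ is independent of $z$ and
$k$. This inequality improves itself in the standard way: we have
$W_{k-1}\le(1-1/C_2)W_k$, and hence
\[
w_i\le W_i\le C_2(1-1/C_2)^{k-i}w_k\qquad(k_0\le i\le k).
\]
Thus \eqref{doubling} holds with $d=\max\{0,\sigma+\log_2(1-1/C_2)\}$,
which is less than $\sigma$.

\emph{Sufficiency.} Fix $d<\sigma$ for which \eqref{doubling} holds.
Let $a$ be a $(p,q,s)_\w$-atom on a cube $Q$ of side $\ell$. The
operator $\M_{N,1}$ is bounded on $L^q_\w$, so H\"older's inequality
gives
\begin{equation}\label{local}
\int_{Q'}(\M_{N,1}a)^p\,\w\le C\qquad
\text{whenever }\w(Q')\le C\w(Q).
\end{equation}
This settles the single atom. If $\ell\ge1$, then $\M_{N,1}a$ vanishes
outside $Q'=Q(x_Q,\ell+2)$. Divide $Q$ into equal cubes of side between
$1/2$ and $1$. Their $6$-fold dilates cover $Q'$, so \eqref{local}
applies again.

If $\ell<1$, use \eqref{local} on $2Q$. The size condition, together
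with the $A_q^{loc}$ condition if $q<\infty$, gives
$\|a\|_1\le C|Q|\w(Q)^{-1/p}$. Taylor's formula of order $\min\{s,N\}$
then yields
\[
(\M_{N,1}a)^p\le C2^{-k\sigma}\w(Q)^{-1}\qquad
\text{on }2^{k+1}Q\setminus2^kQ,\quad k\ge1 .
\]
The left side vanishes there if $2^k\ell\ge3$. For the other $k$ we
have $\w(2^{k+1}Q)\le C2^{kd}\w(Q)$. Summing over $k$ gives
$\|a\|_{h^p_{\w,N}}\le C$. Since $p\le1$, the inclusion
$h^{p,q,s}_\w\subset h^p_{\w,N}$ follows and is continuous.

Conversely, let $f\in h^p_{\w,N}$ and $N'=\max\{s,N\}$. Since
$\M_{N',1}f\le\M_{N,1}f$, Theorem \ref{weighted}(ii), applied with
$N'$, gives a $1$-decomposition satisfying \eqref{overlap} and
$\|\A\|_{L^p_\w}\le C\|f\|_{h^p_{\w,N}}$.

We claim that $\nu=0$. Divide a half-open unit cube $Q_0$ into
half-open cubes $Q$ of side $2^{-k}$, where $2\sqrt n\,2^{-k}<1$. On
each $Q$ we have $\A\ge c2^{k(n+N'+1)}|\nu|(Q)$. Also
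$\w(Q)\ge c2^{-kd}\w(Q_0)$. Hence
\[
|\nu|(Q_0)^p\le\sum_Q|\nu|(Q)^p
\le C\,\frac{2^{k(d-p(n+N'+1))}}{\w(Q_0)}\,\|\A\|_{L^p_\w}^p .
\]
The right side tends to zero as $k\to\infty$, which proves the claim.

So $f=\sum_i\lambda_ia_i$, and each $\w(Q_i)^{-1/p}a_i$ is a
$(p,q,s)_\w$-atom. Since $\lambda_i\le\A$ on $Q_i$, \eqref{overlap}
gives $\sum_i\lambda_i^p\chi_{Q_i}\le C\A^p$. Integrating, we conclude
that
\[
\|f\|^p_{h^{p,q,s}_\w}\le\sum_i\lambda_i^p\w(Q_i)
\le C\|f\|^p_{h^p_{\w,N}}.\qedhere
\]
\end{proof}

\begin{rem}
Condition \eqref{cond} says that $\min\{s,N\}\ge[d_\w/p-n]$. For
$\w\in A_\infty^{loc}$, H\"older's inequality gives $d_\w\le nq_\w$.
Hence Theorem \ref{sharp} contains \cite[Theorem 5.1]{T}, and it lowers
the required $N$ by at least two. The gain can be much larger, and can
affect $s$ as well. For $\w=|x_1|^\beta$ with $\beta>0$, one has
$d_\w=n+\beta$, whereas $nq_\w=n+n\beta$.
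\end{rem}

\end{document}
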